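\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newcommand{\cd}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mod}{\mathrm{Mod}\,}
\renewcommand{\mod}{\mathrm{mod}\,}
\newcommand{\proj}{\mathrm{proj}\,}
\newcommand{\Proj}{\mathrm{Proj}\,}
\newcommand{\lten}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\tria}{tria}
\DeclareMathOperator{\Tria}{Tria}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\KH}{\mathrm{KH}}

\theoremstyle{plain}
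\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf Additivity and simplicity along recollements of derived module categories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
{\footnotesize {\bf Abstract.} Algebraic K-theory is known to be additive along recollements of derived module categories that lie in a ladder of height at least two. The remaining case is settled for finite-dimensional algebras. On all additive invariants, recollements with left-hand term $B$ are shown to behave like surjections of finite-dimensional algebras onto $B$. It follows that homotopy K-theory, the K-theory of the module category, and K-theory away from the characteristic are additive along every recollement. On the other hand, over every field there is a recollement along which additivity of $K_n$ fails for all $n\geq1$.

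In addition, the characterisation of derived simplicity by heights of ladders is extended to Noether algebras and shown to fail for noetherian rings.}
\end{quote}

\tableofcontents

\section{Introduction}

A recollement \cite{BBD} of the derived category $\cd(\Mod A)$ by $\cd(\Mod B)$ and $\cd(\Mod C)$ gives a long exact sequence
\begin{equation}\label{les}
\cdots\to K_n(C)\to K_n(A)\to K_n(B)\xrightarrow{\ \partial\ }K_{n-1}(C)\to\cdots
\end{equation}
of algebraic K-groups. Such sequences are most useful for inductive computations when they split. Angeleri H\"ugel, Koenig, Liu and Yang \cite{AKLY} measure how well a recollement behaves by the height of the ladder containing it. For finite-dimensional algebras they prove that the ranks of Grothendieck groups always add up, that $K_*(A)\cong K_*(B)\oplus K_*(C)$ if the recollement restricts to $\cd^-(\mathrm{Mod})$, and that heights of ladders determine derived simplicity on each level. This leaves three questions.
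\begin{itemize}
\item[(1)] Which invariants are additive along all recollements of finite-dimensional algebras?
\item[(2)] Does the K-theory formula hold without the $\cd^-(\mathrm{Mod})$ hypothesis? If not, which part of it does?
\item[(3)] For which rings is derived simplicity determined by heights of ladders?
\end{itemize}

Chen and Xi \cite{CX} proved the K-theory formula for arbitrary rings when the recollement lies in a ladder of height two. They asked when it holds in general, and noted that it can fail for $K_0$ of rings that are not finite-dimensional algebras. For Hochschild homology the splitting in height two is due to Keller \cite{Ke}; see \cite{WXZZ} for other invariants and \cite{QH} for Cartan determinants. None of these results covers ladders of height one, and we know of no earlier finite-dimensional counterexample.

Our answer to (1) removes derived categories from the question. It combines Theorems \ref{t:realise} and \ref{t:lift}. Additive invariants, recalled in \ref{ss:invariants}, include K-theory, Hochschild homology and cyclic homology.
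\smallskip

\noindent{\bf Theorem I.} {\it Let $B$ be a finite-dimensional algebra over a field. All algebras below are finite-dimensional.
\begin{itemize}
\item[(a)] For every surjection $\pi:F\to B$ there is a recollement of some $\cd(\Mod A)$ with left-hand term $B$, given by a stratifying ideal, such that every additive invariant $E$ satisfies $E(A)\cong E(F)\oplus E'$, where $E(A)\to E(B)$ is $E(\pi)$ on the first summand and zero on the second.
\item[(b)] For every recollement of some $\cd(\Mod A)$ with left-hand term $B$ there is a surjection $\pi:F\to B$ such that $E(\pi)$ factors through $E(A)\to E(B)$ for every additive invariant $E$.
\end{itemize}}
\smallskip

The algebra in (a) is an explicit subring of $M_3(F)\times M_2(F)$, and the construction works for any ideal in any ring. Thus every long exact sequence of relative K-groups is a direct summand of a sequence \eqref{les}.

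Question (2) is answered by Theorems \ref{t:positive}, \ref{t:negative} and \ref{t:total}.
\smallskip

\noindent{\bf Theorem II.} {\it Let $k$ be a field.
\begin{itemize}
\item[(a)] For every recollement of finite-dimensional $k$-algebras and all $n$, the formula $E_n(A)\cong E_n(B)\oplus E_n(C)$ holds when $E_n$ is any of
\[
K_n(\mod ?),\qquad \KH_n,\qquad K_n(?;\Z/m)\ \ (m\in k^\times),\qquad K_n[1/p]\ \ (p=\operatorname{char}k>0).
\]
\item[(b)] There is a recollement with $\dim_kA=31$ in which $K_n(C)\to K_n(A)$ has non-zero kernel for every $n\geq1$. If $k$ is finite, then $K_n(A)\not\cong K_n(B)\oplus K_n(C)$ for every $n\geq1$.
\item[(c)] Let $k$ be perfect of positive characteristic or algebraic over $\Q$, let $B$ be given by a quiver with admissible relations, and let $n\geq2$. A class in $K_n(B)$ lifts along every recollement of finite-dimensional algebras with left-hand term $B$ if and only if it comes from $K_n(B/\rad B)$.
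\end{itemize}}
\smallskip

Part (a) extends the rank formula of \cite[Theorem I(b)]{AKLY} to all degrees, and gives \cite[Theorem II]{AKLY} away from the characteristic with no hypothesis on the recollement. Part (b) shows that integrally the hypothesis cannot be dropped in any positive degree. Part (c) shows that (a) is best possible for each such $B$.

Concerning (3), Saor\'in and Zvonareva \cite{SZ} extended some of the lifting results of \cite{AKLY} to (dg) algebras of finite length. Theorem \ref{t:noether} and Example \ref{e:weyl} go beyond finite length and show where the characterisation stops.
\smallskip

\noindent{\bf Theorem III.} {\it Let $A$ be a module-finite algebra over a commutative noetherian ring.
\begin{itemize}
\item[(a)] $A$ is $\cd^-(\mathrm{Mod})$-simple exactly when its non-trivial ladders have height at most one.
\item[(b)] Simplicity of $A$ with respect to each of $\cd^b(\mathrm{Mod})$, $\cd^b(\mathrm{mod})$ and $K^b(\mathrm{proj})$ means that its non-trivial ladders have height at most two.
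\end{itemize}
Both statements fail for the first Weyl algebra in characteristic zero.}
\smallskip

Section \ref{s:prelim} fixes notation. Section \ref{s:surj} proves Theorem I and applies it to Hochschild homology. Section \ref{s:K} treats K-theory, and Section \ref{s:simple} treats derived simplicity.

\section{Derived categories, recollements and invariants}\label{s:prelim}

This section collects the facts to be used later. Modules are right modules, and notation follows \cite{AKLY}. Unless stated otherwise, $k$ is a field.

\subsection{Recollements and ladders}\label{ss:rec}
We consider $k$-linear recollements
\begin{equation}\tag{$R$}\label{R}
\xymatrix@C=4pc{\cd(\Mod B)\ar[r]|{i_*}&\cd(\Mod A)\ar@<-2ex>[l]_{i^*}\ar@<2ex>[l]^{i^!}\ar[r]|{j^!}&\cd(\Mod C)\ar@<-2ex>[l]_{j_!}\ar@<2ex>[l]^{j_*}}
\end{equation}
and call $B$ the \emph{left-hand term}. The functors $i^*$ and $j_!$ preserve compact objects. The objects $i_*(B)$ and $j_!(C)$ have no self-extensions, and their endomorphism rings are $B$ and $C$.

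A \emph{ladder} is obtained by adding rows of adjoint functors, and its \emph{height} is the number of recollements formed by three consecutive rows. Over any commutative ring $k$, the recollement \eqref{R} extends downwards if and only if $i_*(B)$ is compact, equivalently if $j^!$ preserves compact objects. It extends upwards if and only if $j_!$ has a left adjoint \cite[Proposition 3.2]{AKLY}.

An ideal $AeA$, with $e$ idempotent, is \emph{stratifying} if $\Tor^A_n(A/AeA,A/AeA)=0$ for $n>0$, or equivalently if $Ae\lten_{eAe}eA\cong AeA$ canonically. It then gives a recollement with $B=A/AeA$, $C=eAe$ and $i^*=?\lten_AB$.

Over a field we may and do assume that $j_!=?\lten_CX$ and $i^*=?\lten_AY$ for complexes of bimodules $X$ and $Y$. If $A$ is finite-dimensional, then so are $B$ and $C$ \cite[Lemma 2.10]{AKLY}.

\subsection{Additive and localising invariants}\label{ss:invariants}
For algebras $\Lambda$ and $\Gamma$, let $\rep(\Lambda,\Gamma)$ be the full subcategory of the derived category of $\Lambda$-$\Gamma$-bimodules formed by the complexes that are compact over $\Gamma$. Let $\mathcal M$ be the category whose objects are algebras, whose morphisms $\Lambda\to\Gamma$ are the elements of $K_0(\rep(\Lambda,\Gamma))$, and whose composition is the derived tensor product. A homomorphism $\Lambda\to\Gamma$ gives the morphism $[\Gamma]$. An \emph{additive invariant} is an additive functor from $\mathcal M$ to abelian groups or to the homotopy category of spectra \cite{Ta}.

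A \emph{localising invariant} is a functor $E$ from small dg categories to spectra that inverts Morita equivalences and takes exact sequences to fibre sequences. It defines an additive invariant, and we put $E_n=\pi_nE$. Examples are non-connective K-theory \cite{Sch}, homotopy K-theory $\KH$, and Hochschild homology \cite{Ke}. The compact objects in the upper row of \eqref{R} form an exact sequence. So there is a fibre sequence $E(C)\to E(A)\to E(B)$, which for K-theory gives \eqref{les}. A class in $E_n(B)$ \emph{lifts along} \eqref{R} if it is in the image of $E_n(A)$.

\section{Recollements and surjections}\label{s:surj}

We first attach a stratifying ideal to an arbitrary surjection, and then a surjection to an arbitrary recollement.

\subsection{From a surjection to a recollement}
Let $F$ be any ring, $I$ an ideal, and $\pi:F\to B=F/I$ the projection. Let $A=A(F,I)$ consist of the pairs $(u,v)\in M_3(F)\times M_2(F)$ with
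\[
u\in\begin{pmatrix}F&I&I\\F&F&I\\F&I&F\end{pmatrix},\qquad
v\in\begin{pmatrix}F&F\\I&F\end{pmatrix},\qquad
u_{11}-v_{11}\in I,\quad u_{22}-v_{22}\in I.
\]
Modulo $I$, the matrix $u$ is lower triangular with $u_{32}=0$, and $v$ is upper triangular. Hence $A$ is a subring, and
\[
q:A\to B,\qquad (u,v)\mapsto\pi(u_{33})
\]
is a surjective homomorphism. If $F$ is a finite-dimensional algebra, then
\begin{equation}\label{dim}
\dim A=6\dim B+13\dim I.
\end{equation}
Writing $E_{rs}$ for the matrix units, put
\[
e_1=(E_{11},E_{11}),\quad e_2=(E_{22},E_{22}),\quad f=(E_{33},0),\quad e=e_1+e_2,
\]
\[
\alpha=(E_{21},0),\qquad\beta=(0,E_{12}),\qquad\gamma=(E_{31},0).
\]

The construction is a variant of the ring $\left(\begin{smallmatrix}F&I\\F&F\end{smallmatrix}\right)$, whose K-theory is $K(F)\oplus K(B)$; see \cite{Xi}. The second matrix factor is added so that the first two diagonal entries can be cancelled in $\mathcal M$.

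\begin{prop}\label{p:strat}
The kernel of $q$ is $AeA$, and this ideal is stratifying.
\end{prop}
\begin{proof}
We claim that left multiplications give an exact sequence
\[
\cdots\xrightarrow{\alpha}e_2A\xrightarrow{\beta}e_1A\xrightarrow{\alpha}e_2A\xrightarrow{\beta}e_1A\xrightarrow{\gamma}fA\xrightarrow{q}B\to0 .
\]
An element of $e_1A$ or $e_2A$ is a pair consisting of a row of $u$ and a row of $v$, and $fA$ is the set of rows $(F,I,F)$. The maps $\alpha$ and $\gamma$ keep the $u$-row and discard the $v$-row, while $\beta$ does the opposite. Taking the congruences into account, we find
\begin{align*}
\Img\gamma&=(F,I,I)=\Ker(q|_{fA})&&\text{in }fA,\\
\Ker\gamma=\Ker\alpha&=\bigl(0,(I,F)\bigr)=\Img\beta&&\text{in }e_1A,\\
\Ker\beta&=\bigl((F,I,I),0\bigr)=\Img\alpha&&\text{in }e_2A.
\end{align*}
This proves the claim. Since $q(e)=0$ and $\Ker q=eA\oplus\gamma e_1A$, we get $\Ker q=AeA$. All terms of the resolution in positive degrees vanish under $?\otimes_AB$. Hence $\Tor_n^A(B,B)=0$ for $n>0$.
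\end{proof}

\begin{thm}\label{t:realise}
Let $F$ be a $k$-algebra and $A=A(F,I)$. There are morphisms $\sigma:F\to A$ and $\rho:A\to F$ in $\mathcal M$ with
\[
\rho\sigma=1_F\qquad\text{and}\qquad\pi\rho=q .
\]
Hence for every additive invariant $E$ there is a decomposition $E(A)\cong E(F)\oplus E'$ under which $E(q)=(E(\pi),0)$. If $E$ is localising, then $E(eAe)\simeq E(F,I)\oplus E'$, where $E(F,I)$ is the fibre of $E(\pi)$. For K-theory these conclusions hold for every ring $F$.
\end{thm}
\begin{proof}
Let $P=F^3$ and $P'=F^2$ be the $A$-$F$-bimodules of columns, on which $(u,v)$ acts through $u$ and $v$, respectively. As $fAf=F$, we can view $fA$ as an $F$-$A$-bimodule. Put $\sigma=[fA]$ and $\rho=[P]-[P']$. Then $fA\otimes_AP\cong F$ and $fA\otimes_AP'=0$, so $\rho\sigma=1_F$.

For $r=1,2,3$ let $B_r$ be the $A$-$B$-bimodule $B$ on which $(u,v)$ acts through $\pi(u_{rr})$. By triangularity, $P\otimes_FB$ has a filtration with factors $B_1,B_2,B_3$. By triangularity and the two congruences, $P'\otimes_FB$ has a filtration with factors $B_1,B_2$. Therefore $\pi\rho=[B_3]=q$.

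Take for $E'$ the kernel of the split epimorphism $E(\rho)$. Then $E(q)$ vanishes on $E'$, and $q\sigma=\pi\rho\sigma=\pi$. If $E$ is localising, then $E(eAe)$ is the fibre of $E(q)$ by Proposition \ref{p:strat}.

All bimodules used are finitely generated projective on the right. So for K-theory only the additivity theorem for exact functors is needed, and no ground field.
\end{proof}

\subsection{From a recollement to a surjection}
We need the following consequence of the silting reduction of Iyama and Yang \cite[Section 3]{IY}; see \cite[Sections 6.3 and 6.4]{AKLY}. Let \eqref{R} be a recollement of finite-dimensional algebras. Then $i^*$ induces an equivalence $K^b(\proj A)/\tria j_!(C)\simeq K^b(\proj B)$, and there is $T\in K^b(\proj A)$ with $i^*(T)\cong B$ such that the map
\begin{equation}\label{onto}
\End_{K^b(\proj A)}(T)\longrightarrow\End(i^*T)\cong B
\end{equation}
induced by $i^*$ is surjective.

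\begin{thm}\label{t:lift}
For every recollement \eqref{R} of finite-dimensional algebras there are a surjection $\pi:F\to B$ of finite-dimensional algebras and a morphism $\tau:F\to A$ in $\mathcal M$ with $[Y]\circ\tau=\pi$.
\end{thm}
\begin{proof}
Choose $T$ as above, and let $F$ be the algebra of chain endomorphisms of $T$, not taken modulo homotopy. It is finite-dimensional, and \eqref{onto} gives a surjection $\pi:F\to B$.

Now $T$ is a complex of $F$-$A$-bimodules and defines $\tau=[T]$. The complex of $F$-$B$-bimodules $T\lten_AY$ has cohomology only in degree zero. This cohomology is $B$, with $F$ acting through $\pi$. A complex with a single cohomology module is isomorphic to that module in the derived category of bimodules. So $[Y]\circ\tau=\pi$.
\end{proof}

Theorems \ref{t:realise} and \ref{t:lift} prove Theorem I and give the following criterion.

\begin{cor}\label{c:criterion}
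Let $E$ be a localising invariant and $B$ a finite-dimensional algebra. A class in $E_n(B)$ lifts along every recollement of finite-dimensional algebras with left-hand term $B$ if and only if it lifts to $E_n(F)$ for every surjection $F\to B$ with $F$ finite-dimensional.\qed
\end{cor}

\subsection{Hochschild homology}
In degrees at least two, no non-zero Hochschild class meets this criterion.

\begin{prop}
Every finite-dimensional algebra $B$ is the left-hand term of a recollement of finite-dimensional algebras in which $\HH_n(A)\to\HH_n(B)$ is zero for all $n\geq2$.
\end{prop}
\begin{proof}
Let $\xi\in\HH^2(B,\Omega)$ be the class of the truncated bar resolution
\[
0\to\Omega\to B^{\otimes3}\to B^{\otimes2}\to B\to0 .
\]
The cap product $?\cap\xi:\HH_n(B)\to\HH_{n-2}(B,\Omega)$ is, up to sign, a composite of two connecting maps. The middle terms are projective bimodules, so it is injective for $n\geq2$.

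Let $\pi:F\to B$ be the square-zero extension by $\Omega$ with class $\xi$. Then $F$ is finite-dimensional and $\pi^*\xi=0$. For $z\in\HH_n(F)$ we get $\pi_*(z)\cap\xi=\pi_*(z\cap\pi^*\xi)=0$, so $\pi_*(z)=0$ if $n\geq2$. Now apply Theorem \ref{t:realise}.
\end{proof}

\section{Algebraic K-theory}\label{s:K}

We show which part of K-theory is always additive, give counterexamples to integral additivity, and determine the classes that always lift. For a finite-dimensional algebra $\Lambda$ we write $\overline\Lambda=\Lambda/\rad\Lambda$.

\subsection{Decomposing K-groups along arbitrary recollements}

\begin{thm}\label{t:positive}
Let $E$ be a localising invariant such that $E(\Lambda)\to E(\overline\Lambda)$ is an equivalence for all finite-dimensional $k$-algebras $\Lambda$. Then
\[
E(A)\simeq E(B)\oplus E(C)
\]
for every recollement \eqref{R} of finite-dimensional algebras. This applies to $\KH$, to K-theory with coefficients in $\Z/m$ for $m$ invertible in $k$, and to $K[1/p]$ if $\operatorname{char}k=p>0$. Moreover,
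\[
K_n(\mod A)\cong K_n(\mod B)\oplus K_n(\mod C)\qquad\text{for all }n.
\]
\end{thm}
\begin{proof}
Take $\pi:F\to B$ from Theorem \ref{t:lift}. The induced surjection of semisimple algebras $\overline F\to\overline B$ is the projection onto a direct factor. So $E(\pi)$ has a section. Composing it with $E(\tau)$ gives a section of $E(A)\to E(B)$, and the fibre sequence splits.

Homotopy K-theory is invariant under nilpotent extensions. On $k$-algebras it agrees with K-theory with coefficients in $\Z/m$, and also after inverting $p$ \cite[IV.12]{We}. This covers the three invariants. Finally,
\[
\KH_n(\Lambda)\cong K_n(\overline\Lambda)\cong K_n(\mod\Lambda),
\]
since $\overline\Lambda$ is semisimple and by Quillen's d\'evissage theorem.
\end{proof}

\subsection{Failure of additivity in all positive degrees}
Consider the graded algebras
\[
F=k\langle x,y\rangle/(x^2,y^2,yx),\qquad B=F/(xy)=k[x,y]/(x,y)^2,
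\]
with bases $1,x,y,xy$ and $1,x,y$. We call the grading \emph{weight}.

We use the Dennis trace $D:K_n\to\HH_n$ \cite[8.4]{Lo2}. It is natural and compatible with Morita equivalences. It sends a unit $t$ to the class of $t^{-1}\otimes t$, and it is multiplicative on commutative rings \cite{BGT}. The classes $\lambda_n$ below are Loday symbols \cite{Lo1,GW}.

\begin{lemma}\label{l:loday}
The map $K_n(F)\to K_n(B)$ is not surjective for any $n\geq2$.
\end{lemma}
\begin{proof}
We work in normalised Hochschild complexes with their monomial bases. For an $n$-chain over $F$ or $B$, let $\theta$ be the coefficient of $1\otimes x\otimes y^{\otimes(n-1)}$. All $(n+1)$-chains have weight at least $n+1$. So $\theta$ kills boundaries and defines linear forms on $\HH_n(F)$ and $\HH_n(B)$, compatible with the projection.

For an $n$-chain $z$ over $F$, the coefficient of $1\otimes xy\otimes y^{\otimes(n-2)}$ in the boundary of $z$ is $-\theta(z)$. Indeed, the first and last face maps produce a leading factor in the radical, and $x\cdot y$ is the only non-zero product of two basis elements of the radical. Thus $\theta=0$ on $\HH_n(F)$, and $\theta D$ vanishes on the image of $K_n(F)$ in $K_n(B)$.

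It remains to find $\lambda_n\in K_n(B)$ with $\theta D(\lambda_n)\neq0$. Put $a_1=x$ and $a_2=\dots=a_n=y$, and let
\[
g_r=1+a_rE_{r,r+1}\in GL_n(B),
\]
with indices modulo $n$. These matrices commute, because $a_ra_s=0$. They define a homomorphism $k[t_1^{\pm1},\dots,t_n^{\pm1}]\to M_n(B)$. Let $\lambda_n\in K_n(M_n(B))=K_n(B)$ be the image of the symbol $\{t_1,\dots,t_n\}$. Up to sign, $D(\lambda_n)$ is obtained by applying the generalised trace map \cite[1.2]{Lo2} to
\[
\sum_{w\in S_n}\sgn(w)\,(g_1\cdots g_n)^{-1}\otimes g_{w(1)}\otimes\dots\otimes g_{w(n)} .
\]
In the normalised complex, each $g_r$ after the first tensor sign may be replaced by $a_rE_{r,r+1}$. In weight $n$ the leading factor may be replaced by $1$. A permutation then contributes only if $w(r+1)=w(r)+1$ for all $r$. So the weight $n$ part of $D(\lambda_n)$ is
\[
\sum_{r=1}^n\pm\,1\otimes a_r\otimes a_{r+1}\otimes\dots\otimes a_{r+n-1}.
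\]
Exactly one of these words begins with $x$. Hence $\theta D(\lambda_n)=\pm1$.
\end{proof}

\begin{thm}\label{t:negative}
Let $A=A(F,(xy))$ and $C=eAe$. Then $\dim A=31$, and in the recollement given by $AeA$ the map $K_n(C)\to K_n(A)$ is not injective for any $n\geq1$. If $k$ is finite, then
\[
|K_n(A)|<|K_n(B)|\cdot|K_n(C)|\qquad\text{for all }n\geq1.
\]
\end{thm}
\begin{proof}
The dimension is given by \eqref{dim}. By Theorem \ref{t:realise}, the groups $K_{n+1}(A)$ and $K_{n+1}(F)$ have the same image in $K_{n+1}(B)$. By Lemma \ref{l:loday}, the connecting map $K_{n+1}(B)\to K_n(C)$ is therefore non-zero.

Finite rings have finite K-groups in positive degrees \cite[IV.1.16]{We}. So the inequality follows from \eqref{les}.
\end{proof}

In degree one there is a smaller example, which can be checked by hand.

\begin{ex}
Keep $F$ and $B$, and let $C=k[s,t]/(s^2,t^2)$. Let $M=C/(t)$ and $N=C/(s)$, with generators $b$ and $a$, and let $F$ act on both through $F\to k$. Form the Morita context algebra
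\[
A=\begin{pmatrix}C&M\\N&F\end{pmatrix},\qquad ba=st,\quad ab=xy .
\]
This is well defined and associative. Indeed, $st$ and $xy$ are killed by the radicals of $C$ and $F$, respectively, and both act as zero on $M$ and $N$. The algebra has dimension $12$ and two simple modules.

Since $N\lten_CM\cong k$ embeds into $F$ as $k\,xy$, the identity of $C$ generates a stratifying ideal, with quotient $B$. The unit $1+st$ is non-trivial in $K_1(C)=C^\times$. In $K_1(A)$, the general identity $[1+cd]=[1+dc]$ gives
\[
[1+st]=[1+ba]=[1+ab]=[1+xy]=[1+yx]=0 .
\]
\end{ex}

Over $\Z$, additivity already fails in degree zero.

\begin{ex}
Let $A=A(\Z,6\Z)$. Both $A$ and $C=eAe$ are $\Z$-orders in semisimple algebras, so their Grothendieck groups are finitely generated. By Theorem \ref{t:realise}, the image of $K_0(A)$ in $K_0(\Z/6)=\Z^2$ has rank one. As $K_1(\Z/6)$ is finite, \eqref{les} shows that the rank of $K_0(A)$ is one less than that of $K_0(\Z/6)\oplus K_0(C)$.
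\end{ex}

\subsection{The classes that always lift}
In this subsection $k$ is perfect of characteristic $p>0$, or algebraic over $\Q$. Let $Q$ be a finite quiver with arrow ideal $J$. Put $S=kQ/J$, $F_N=kQ/J^N$ and $F_\infty=kQ$, all graded by path length. We call a tower of groups \emph{pro-zero} if each term receives the zero map from some later term.

The next lemma is reduced in characteristic $p$ to the case of one loop, which is due to Hesselholt.

\begin{lemma}\label{l:prozero}
For $n\geq2$ the tower $\{K_n(F_N,J)\}_N$ is pro-zero.
\end{lemma}
\begin{proof}
\emph{Characteristic zero.} Goodwillie's theorem \cite{Go} gives natural isomorphisms $K_n(F_N,J)\cong\HC_{n-1}(F_N,J)$. Cyclic homology may be taken over $k$, since $k$ is algebraic over $\Q$. The group $\HC_{n-1}(F_M,J)$ lives in weights $0<w\leq nM$. For $N>nM$, the cyclic homology of $F_N$ in these weights is that of $kQ$, which vanishes in positive degrees. So the map from level $N$ to level $M$ is zero.

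\smallskip
\emph{Characteristic $p$, step 1: one loop.} By \cite[Theorem A]{He}, the groups $K_n(k[x]/x^N,(x))$ vanish for $n$ even. For $n=2i+1$ they are quotients of the groups $\mathbb W_{N(i+1)}(k)$ of big Witt vectors. The map from level $N$ to level $M$ is induced by restriction, followed by multiplication with an element of $\mathbb W(\mathbb F_p)$ whose divisor is
\[
\sum_{0\leq h<i}\bigl(\operatorname{div}\mathbb W_{N(h+1)}(\mathbb F_p)-\operatorname{div}\mathbb W_{M(h+1)}(\mathbb F_p)\bigr).
\]
All summands are effective. If $i\geq1$ and $N$ is large, the summand $h=0$ alone is at least $\operatorname{div}\mathbb W_{M(i+1)}(\mathbb F_p)$. The map is then zero.

\smallskip
\emph{Step 2: truncating weights.} The spectrum $\THH(F_N)$ is graded, and its cyclotomic Frobenius multiplies weights by $p$ \cite[Appendix A]{AMMN}. Let $H_N$ be the part of positive weight, and $H_N^c$ its quotient by the weights greater than $c$. These are $p$-complete cyclotomic spectra. For finite $N$ we have $K_n(F_N,J)\cong\pi_n\TC(H_N)$ \cite{DGM}.

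The $r$-simplices of the cyclic bar construction of $F_M$ have weight less than $(r+1)M$. So the connectivity of the weight $w$ part of $H_M$ tends to infinity with $w$. Since $\TC$ lowers connectivity by at most one \cite[Section 2]{CMM}, we get
\[
\pi_n\TC(H_M)\cong\pi_n\TC(H_M^c)\qquad\text{for large }c.
\]
Also $H_\infty^c\simeq H_N^c$ for $N>c$. Put $G_c=\pi_n\TC(H^c_\infty)$. We obtain maps $K_n(F_N,J)\to G_{N-1}$ and, for $c$ large compared with $M$, maps $G_c\to K_n(F_M,J)$. Their composites in either order are transition maps. So $\{K_n(F_N,J)\}_N$ is pro-zero if and only if $\{G_c\}_c$ is.

\smallskip
\emph{Step 3: reduction to one loop.} Let $L$ be the spectrum $H_\infty$ for the quiver with one loop, and $L^c$ its truncation. Choose one representative $\omega$ of each rotation class of closed paths of positive length that are not proper powers. The map $x\mapsto\omega$, from $k[x]$ to a corner of $kQ$, induces a cyclotomic map $L\to H_\infty$ that multiplies weights by the length $|\omega|$.

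The sum $\bigoplus_\omega L\to H_\infty$ of these maps is an equivalence. Both sides are connective $\THH(k)$-modules, so this can be checked after applying $?\otimes_{\THH(k)}k$, that is, on Hochschild homology. There it is the standard computation for path algebras: in positive weights, $\HH_0(kQ)$ and $\HH_1(kQ)$ have bases $\omega^j$ and $\omega^{j-1}d\omega$ with $j\geq1$, and the higher groups vanish. Therefore
\[
G_c\cong\bigoplus_{|\omega|\leq c}\pi_n\TC\bigl(L^{\lfloor c/|\omega|\rfloor}\bigr),
\]
compatibly with the transition maps. For fixed $c$ this sum is finite. By steps 1 and 2, each summand belongs to a pro-zero tower. Hence $\{G_c\}_c$ is pro-zero.
\end{proof}

\begin{thm}\label{t:total}
Let $B$ be the quotient of $kQ$ by an admissible ideal, so that $K_n(B)=K_n(S)\oplus K_n(B,\rad B)$.
\begin{itemize}
\item[(a)] The summand $K_n(S)$ lifts along every recollement of finite-dimensional algebras with left-hand term $B$.
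\item[(b)] For every $m\geq2$ there is such a recollement in which the image of $K_n(A)\to K_n(B)$ is exactly $K_n(S)$ for $2\leq n\leq m$. In these degrees $\partial$ embeds $K_n(B,\rad B)$ into $K_{n-1}(C)$.
\end{itemize}
\end{thm}
\begin{proof}
(a) Orthogonal idempotents lift along surjections of finite-dimensional algebras. So $K_n(S)$ lifts along every such surjection onto $B$, and Corollary \ref{c:criterion} applies.

(b) Choose $M$ such that $B$ is a quotient of $F_M$. By Lemma \ref{l:prozero} there is $N$ such that $K_n(F_N,J)\to K_n(F_M,J)$ is zero for $2\leq n\leq m$. In these degrees the image of $K_n(F_N)$ in $K_n(B)$ is $K_n(S)$. Apply Theorem \ref{t:realise} to $F_N\to B$.
\end{proof}

\section{Derived simplicity}\label{s:simple}

In this section $k$ is a commutative noetherian ring, and a \emph{Noether algebra} is a module-finite $k$-algebra. An algebra is \emph{simple} with respect to a type of derived category if its category of that type admits no non-trivial recollement by categories of the same type of $k$-algebras. The outer algebras are not assumed to be Noether algebras.

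We follow the strategy of \cite[Section 5]{AKLY}, replacing the arguments that use duality or the finiteness of the set of simple modules. Related restriction results for approximable categories are in \cite{SZZ}.

\subsection{Extending recollements of Noether algebras}
The first lemma is a standard local-global argument, going back to \cite{BM}.

\begin{lemma}\label{l:perfect}
Let $\Lambda$ be a Noether algebra and $P\in\cd^b(\mod\Lambda)$. Suppose that $\Hom(P,S[n])=0$ for $n\gg0$ for each simple module $S$, or that $\Tor_n^\Lambda(P,S)=0$ for $n\gg0$ for each simple left module $S$. Then $P$ is compact.
\end{lemma}
\begin{proof}
Resolve $P$ by finitely generated projectives. For large $n$, let $U_n\subseteq\operatorname{Spec}k$ be the locus where the $n$-th syzygy is projective. These sets are open and increase with $n$.

The completion of $\Lambda$ at a maximal ideal $\mathfrak m$ of $k$ is semiperfect, with finitely many simple modules. By hypothesis, the minimal resolution of $P$ over it is finite. So $\mathfrak m$ lies in some $U_n$. By quasi-compactness, one $U_n$ is all of $\operatorname{Spec}k$.
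\end{proof}

Two observations on a $k$-linear triangle functor $\Phi$ between unbounded derived categories of Noether algebras will be used.
\begin{itemize}
\item[(i)] If $\Phi$ has a left adjoint preserving compact objects, then $\Phi$ preserves $\cd^b(\mathrm{mod})$. This holds because $Z\in\cd^b(\mod\Lambda)$ if and only if $\bigoplus_n\Hom(P,Z[n])$ is a finitely generated $k$-module for all compact $P$.
\item[(ii)] If $\Phi$ preserves direct sums and compact objects, then it preserves right bounded complexes with finitely generated cohomology modules. Indeed, $\Phi(\cd^{\leq0})\subseteq\cd^{\leq d}$ for some $d$, and such a complex agrees with a compact one in all degrees above any given bound.
\end{itemize}

\begin{prop}\label{p:extend}
Let $A$ be a Noether algebra with a recollement \eqref{R}.
\begin{itemize}
\item[(a)] $B$ and $C$ are Noether algebras, and $i_*(B)\in\cd^b(\mod A)$.
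\item[(b)] If $i_*(B)\in K^b(\Proj A)$, then \eqref{R} extends downwards.
\item[(c)] If $j_!(S)$ has bounded cohomology for every simple $C$-module $S$, then \eqref{R} extends upwards.
\end{itemize}
\end{prop}
\begin{proof}
(a) The object $T=j_!(C)$ is compact, so $C=\End(T)$ is a Noether algebra. By (i) and (ii), the cohomology modules of $j_!j^!(A)$ are finitely generated. The triangle $j_!j^!(A)\to A\to i_*i^*(A)\to$ shows the same for $i_*i^*(A)$. The latter complex is bounded and generates the same thick subcategory as $i_*(B)$ \cite[Lemma 2.9]{AKLY}. So $i_*(B)\in\cd^b(\mod A)$, and its endomorphism ring $B$ is a Noether algebra.

(b) By (a) and Lemma \ref{l:perfect}, the object $i_*(B)$ is compact.

(c) Represent $T$ by a bounded complex of finitely generated projectives. Its dg endomorphism algebra $\Gamma$ is quasi-isomorphic to $C$. Passing to an equivalent recollement, we may identify $\cd(\Mod C)$ with $\cd(\Gamma)$ and $j_!$ with $?\lten_\Gamma T$. This changes $j_!$ by an autoequivalence fixing $C$, which permutes the simple modules. So the hypothesis is unaffected.

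As a left dg $\Gamma$-module, $T$ corresponds to a bounded complex of finitely generated left $C$-modules. It is compact, by the hypothesis and Lemma \ref{l:perfect}. Hence $j_!$ preserves products, and it has a left adjoint by Brown representability \cite[Chapter 8]{Ne}.
\end{proof}

\subsection{Simplicity and heights of ladders}

\begin{thm}\label{t:noether}
Let $A$ be a Noether algebra.
\begin{itemize}
\item[(a)] $A$ is $\cd^-(\mathrm{Mod})$-simple if and only if every non-trivial ladder of $\cd(\Mod A)$ has height at most one.
\item[(b)] Each of $\cd^b(\mathrm{Mod})$-simplicity, $\cd^b(\mathrm{mod})$-simplicity and $K^b(\mathrm{proj})$-simplicity of $A$ is equivalent to every non-trivial ladder having height at most two.
\end{itemize}
\end{thm}
\begin{proof}
For arbitrary algebras, \cite[Theorems 5.5 and 5.9, Proposition 5.11]{AKLY} prove the statement on $K^b(\mathrm{proj})$. They also show that $\cd^-(\mathrm{Mod})$-simplicity and $\cd^b(\mathrm{Mod})$-simplicity imply the stated bounds. In a ladder of height three, all six functors of the middle recollement have left adjoints preserving compact objects. By Proposition \ref{p:extend}(a) and (i), this recollement restricts to $\cd^b(\mathrm{mod})$. So $\cd^b(\mathrm{mod})$-simplicity also implies the stated bound.

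For the converses, we construct a ladder from a non-trivial recollement on each level. By \cite[Propositions 4.1, 4.8 and 4.11]{AKLY}, a recollement on $\cd^-(\mathrm{Mod})$ or on $\cd^b(\mathrm{Mod})$ lifts to a recollement \eqref{R} with $i_*(B)\in K^b(\Proj A)$. In the second case $j_!$ also preserves bounded complexes. Proposition \ref{p:extend} gives a ladder of height two in the first case and of height three in the second.

Now let a recollement of $\cd^b(\mod A)$ by $\cd^b(\mod B)$ and $\cd^b(\mod C)$ be given, with functors marked by primes. Put $T=j'_!(C)$ and $T'=i'_*(B)$. Their endomorphism rings $C$ and $B$ are Noether algebras. By Lemma \ref{l:perfect}, each of the four functors that have right adjoints preserves compact objects. So $T$ and $T'$ are compact, and the canonical triangle of $A$ shows that $A\in\tria(T,T')$.

It follows that $T^\perp=\Tria T'$ in $\cd(\Mod A)$. Thus $T$ generates a recollement \eqref{R} with $j_!(C)=T$ and $i_*(B)=T'$, and this recollement extends downwards.

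Let $S$ be a simple $C$-module. By (i), the object $M=j_*(S)$ lies in $\cd^b(\mod A)$. Let $M'\to M\to M''\to$ be its canonical triangle in the given recollement, with
\[
M'\in\Img j'_!\qquad\text{and}\qquad M''\in\Img i'_*=T^\perp\cap\cd^b(\mod A).
\]
For $N\in\mod B$ we have $i_*(N)\in\Img i'_*$, by (i). Hence $\Hom(i^*M',N[n])=0$ for all $n$. By (ii), a non-zero $i^*M'$ would have a finitely generated top cohomology module, and would map non-trivially to a shift of it. So $i^*M'=0$.

The triangle is therefore also the canonical triangle of $M$ in \eqref{R}. Thus $j_!(S)\cong j_!j^!(M)\cong M'$ is bounded. By Proposition \ref{p:extend}(c), the recollement extends upwards as well, and we have a ladder of height three.
\end{proof}

Module-finiteness cannot be weakened to $A$ being noetherian.

\begin{ex}\label{e:weyl}
Let $k$ be a field of characteristic zero and $A=k\langle x,\delta\rangle/(\delta x-x\delta-1)$. This is a simple hereditary noetherian domain.

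Right multiplication by $x$ on $T=A/xA\cong k[\delta]$ is differentiation. So $\End(T)=k$ and $\Ext^1(T,T)=0$. The category $T^\perp$ consists of the complexes on whose cohomology $x$ is invertible. Hence $T$ generates a non-trivial recollement with $B=A[x^{-1}]$ and $C=k$. As $A$ and $C$ have finite global dimension, it restricts to $\cd^-(\mathrm{Mod})$ and to $\cd^b(\mathrm{Mod})$ \cite[Proposition 4.12]{AKLY}.

However, there is no non-trivial ladder of height two. Such a ladder would give non-zero compact objects $U$ and $V$ that together generate $\cd(\Mod A)$ and satisfy $\Hom(U,V[n])=0$ for all $n$. Every compact object is a sum of shifts of finitely generated projective modules and torsion modules. Torsion modules do not generate $\cd(\Mod A)$, so one of $U$, $V$ has a non-zero shifted projective summand. Since $A$ is simple, this projective is a generator. Orthogonality then forces the other object to be zero, a contradiction.

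So all non-trivial ladders have height one, although $A$ is neither $\cd^-(\mathrm{Mod})$-simple nor $\cd^b(\mathrm{Mod})$-simple.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AKLY} L. Angeleri H\"ugel, S. Koenig, Q. Liu and D. Yang, \emph{Ladders and simplicity of derived module categories}, J. Algebra 472 (2017), 15--66.

\bibitem{AMMN} B. Antieau, A. Mathew, M. Morrow and T. Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. 171 (2022).

\bibitem{BM} H. Bass and M. P. Murthy, \emph{Grothendieck groups and Picard groups of abelian group rings}, Ann. of Math. 86 (1967).

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{BGT} A. Blumberg, D. Gepner and G. Tabuada, \emph{Uniqueness of the multiplicative cyclotomic trace}, Adv. Math. 260 (2014).

\bibitem{CX} H. Chen and C. Xi, \emph{Recollements of derived categories II: Algebraic K-theory}, arXiv:1212.1879.

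\bibitem{CMM} D. Clausen, A. Mathew and M. Morrow, \emph{K-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. 34 (2021).

\bibitem{DGM} B. Dundas, T. Goodwillie and R. McCarthy, \emph{The local structure of algebraic K-theory}, Springer, 2013.

\bibitem{GW} S. Geller and C. Weibel, \emph{Hodge decompositions of Loday symbols in K-theory and cyclic homology}, K-Theory 8 (1994).

\bibitem{Go} T. Goodwillie, \emph{Relative algebraic K-theory and cyclic homology}, Ann. of Math. 124 (1986).

\bibitem{He} L. Hesselholt, \emph{The tower of K-theory of truncated polynomial algebras}, J. Topol. 1 (2008); arXiv:math/0702877.

\bibitem{IY} O. Iyama and D. Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem{Ke} B. Keller, \emph{Invariance and localization for cyclic homology of DG algebras}, J. Pure Appl. Algebra 123 (1998).

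\bibitem{Lo1} J.-L. Loday, \emph{Symboles en K-th\'eorie alg\'ebrique sup\'erieure}, C. R. Acad. Sci. Paris 292 (1981).

\bibitem{Lo2} J.-L. Loday, \emph{Cyclic homology}, second edition, Springer, 1998.

\bibitem{Ne} A. Neeman, \emph{Triangulated categories}, Ann. of Math. Studies 148, Princeton, 2001.

\bibitem{QH} Y. Qin and Y. Han, \emph{Reducing homological conjectures by $n$-recollements}, arXiv:1410.3223.

\bibitem{SZ} M. Saor\'in and A. Zvonareva, \emph{Lifting of recollements and gluing of partial silting sets}, arXiv:1809.03243.

\bibitem{Sch} M. Schlichting, \emph{Negative K-theory of derived categories}, Math. Z. 253 (2006).

\bibitem{SZZ} Y. Sun, J. Zhang and Y. Zhang, \emph{Localization theorems for weakly approximable triangulated categories}, arXiv:2402.04954.

\bibitem{Ta} G. Tabuada, \emph{Noncommutative motives}, University Lecture Series 63, Amer. Math. Soc., 2015.

\bibitem{WXZZ} R. Wang, X. Xu, J. Zhang and G. Zhou, \emph{A recollement approach to Han's conjecture}, arXiv:2409.00945.

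\bibitem{We} C. Weibel, \emph{The K-book}, Graduate Studies in Mathematics 145, Amer. Math. Soc., 2013.

\bibitem{Xi} C. Xi, \emph{Higher algebraic K-groups and $\mathcal D$-split sequences}, arXiv:1107.5380.

\end{thebibliography}

\end{document}
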